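\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{de}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\epf}{\hfill\rule{2.1mm}{2.1mm}\medskip}

\begin{document}
\title{{\bf A short construction of minimal Lagrangian vanishing tori in K\"ahler-Einstein manifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ruan proved that, in a toroidal degeneration of K\"ahler-Einstein manifolds of negative Ricci curvature, the torus that vanishes at a maximal degeneracy point can be realized as a minimal Lagrangian. We give a short proof. The minimal and Lagrangian conditions are merged into one second order elliptic system with linearization $1+\Delta$ on $\R^n$, which is solved by the ordinary implicit function theorem.
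\end{abstract}

\section{Introduction}
Consider a K\"ahler manifold $(X,J,g,\omega)$ of complex dimension $n$ with a nowhere zero holomorphic $n$-form $\Omega$. (In our application $X$ is an open piece of a compact manifold.) Put $u=-\log|\Omega|^2$ and $\eta={\rm Im}\,\partial u$, so that $d\eta=i\partial\bar\partial u=-\Ric$. An oriented real $n$-dimensional submanifold $L$ is totally real when $\Omega|_L$ has no zeros. In that case $\Omega|_L$ is $e^{i\Theta}$ times a positive volume form, for a function $\Theta:L\to\R/2\pi\Z$.

\begin{de}
The Maslov form of $L$ is the 1-form $\xi=d\Theta+\eta|_L$.
\end{de}

\begin{prop}
\label{maslov}
Suppose that $\Ric=-\omega$. If $\xi=0$, then $L$ is a minimal Lagrangian.
\end{prop}
\pf Since $\omega|_L=d\xi=0$, $L$ is Lagrangian. A local oriented orthonormal frame $e_1,\dots,e_n$ of $L$ is then a unitary frame of $X$, so $\Omega(e_1,\dots,e_n)$ is a positive constant times $e^{-u/2+i\Theta}$. Take the logarithmic derivative along $W\in TL$. As $\nabla\Omega=-\partial u\otimes\Omega$, its imaginary part reads
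\[
d\Theta(W)=-\eta(W)+\sum_j g(\nabla_We_j,Je_j).
\]
The cubic form $g(\nabla_{\cdot}\,\cdot,J\cdot)$ of a Lagrangian is symmetric, so the sum equals $g(H,JW)$, where $H$ is the mean curvature vector. Hence $g(H,JW)=\xi(W)=0$ for all $W$, and $H=0$.
\epf

For Lagrangian submanifolds, the relation between mean curvature and Ricci curvature goes back to Dazord \cite{D} and Bryant \cite{Br}. The totally real theory is due to Borrelli \cite{Bo} and Lotay and Pacini \cite{LP1,LP2}, whose Maslov form differs from ours by a sign. Proposition \ref{maslov} is part of theorem 2.4 in \cite{LP2}.

Let $\{X_t\}$ be a simple toroidal canonical degeneration in the sense of \cite{R1}, with total space $\mathcal X$ and central fibre $X_0$. For $t\neq0$, let $\omega^{\rm KE}_t$ be the K\"ahler-Einstein form on $X_t$ with $\Ric=-\omega^{\rm KE}_t$. A {\bf maximal degeneracy point} is a zero dimensional stratum of $X_0$. Our purpose is a new proof of the main theorem of Ruan's paper \cite{R2}.

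\medskip
\noindent{\bf Theorem \ref{main}} {\it For each maximal degeneracy point $O\in X_0$ and all small $t\neq0$, there is an embedded minimal Lagrangian torus $L_t\subset(X_t,\omega_t^{\rm KE})$. These tori depend smoothly on $t$ and converge to $O$ as $t\to0$.}
\medskip

The proof in \cite{R2}, which is the only one we know of, first compares the metric with its torus average and identifies the two symplectic forms by a flow. It then develops the deformation theory of the fourth order H-minimal equation, and builds a fibration by H-minimal tori with a quantitative implicit function theorem. Finally it solves a finite dimensional problem to find a fibre whose mean curvature form is exact. We use none of these steps. (In particular, we do not reprove the existence of the fibration.) We keep the same starting point, the comparison in \cite{R1} between $\omega_t^{\rm KE}$ and an explicit metric, and need it only as a quasi-isometry.

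We solve $\xi=0$ directly, among all graphs. This equation is not elliptic. Lotay and Pacini \cite{LP2} computed its linearization and, extending work of Lee \cite{L} on surfaces, proved that a compact minimal Lagrangian persists under small perturbations of a negative K\"ahler-Einstein structure. They deal with the lack of ellipticity by restricting to Lagrangians in a Weinstein neighbourhood. Our observation is that one can instead solve
\[
(1+d^*d)\,\xi=0,
\]
with $d^*$ taken in a flat metric. On a torus this is equivalent to $\xi=0$. It is still of second order, because $d\xi=\omega|_L$ involves only first derivatives of $L$, and its linearization is $(1+d^*d)(1+dd^*)=1+\Delta$. The added term is akin to the term $d^*(\omega|_L)$ that appears when the Maslov form is compared with the mean curvature (see \cite{CJL}).

The tori collapse as $t\to0$. We remove the collapse by passing to a local universal cover, a standard device \cite{CFG}. There the metrics converge to the translation invariant metric of Cheng and Yau \cite{CY}. This convergence was proved by Zhang \cite{Z} when $\mathcal X$ is $\mathbb Q$-factorial, and we include a short proof of the version we need.

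Section 2 solves the elliptic system near a translation invariant metric. Section 3 applies this to collapsing K\"ahler-Einstein metrics on tube domains. Section 4 identifies a neighbourhood of $O$ in $X_t$ with such a tube and proves the theorem.

\section{Deformation of graphs in tube domains}
Write $\zeta=x+iy\in\mathbb C^n$ and $\Omega=d\zeta_1\wedge\dots\wedge d\zeta_n$, and let $T_U=U+i\R^n$ for $U\subset\R^n$. Fix a ball $B\subset\R^n$ centred at $0$. For a real function $u$ on $T_B$, set
\[
\eta_u={\rm Im}\,\partial u=\frac12\sum_j(u_{x_j}dy_j-u_{y_j}dx_j),\qquad \omega_u=d\eta_u=i\partial\bar\partial u .
\]
Suppose that
\begin{equation}
\label{ke}
\omega_u>0,\qquad \det(u_{j\bar k})=c\,e^u\ \text{ for a constant } c>0.
\end{equation}
Then $\Ric=-\omega_u$, and $u=-\log|\Omega|^2$ up to a constant, as in the introduction.

A map $h:\R^n\to B$ has the graph $\iota_h(y)=h(y)+iy$. We identify $h$ with the 1-form $\sum h_jdy_j$. Throughout, $d^*$ and $\Delta=dd^*+d^*d$ refer to the Euclidean metric in $y$. Since $\iota_h^*\Omega=i^n\det(I-iDh)\,dy_1\wedge\dots\wedge dy_n$, the graph is totally real when $|Dh|<1$. Under (\ref{ke}), its Maslov form is
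\[
\xi(u,h)=d\Theta_h+\iota_h^*\eta_u,\qquad \Theta_h={\rm Im}\,{\rm tr}\log(I-iDh).
\]
We use this formula to define $\xi(u,h)$ for arbitrary $u$, and put
\begin{equation}
\label{P}
P(u,h)=(1+d^*d)\,\xi(u,h)=d\Theta_h+\iota_h^*\eta_u+d^*\iota_h^*\omega_u .
\end{equation}
The last expression shows that $P(u,h)=0$ is a quasilinear second order system of $n$ equations for the $n$ components of $h$.

\begin{prop}
\label{equiv}
Let $u$ and $h$ be smooth and periodic in $y$ under a lattice $\Lambda\subset\R^n$, with $|Dh|<1$. If $u$ satisfies (\ref{ke}) and $P(u,h)=0$, then the graph of $h$ is an embedded minimal Lagrangian torus in $(T_B/i\Lambda,\omega_u)$.
\end{prop}
\pf Integration by parts on $\R^n/\Lambda$ gives
\[
0=\int\langle(1+d^*d)\xi,\xi\rangle=\int|\xi|^2+|d\xi|^2 .
\]
So $\xi=0$, and proposition \ref{maslov} applies.
\epf

Fix $\alpha\in(0,1)$. We use the Banach spaces
\[
\mathcal B_0=C^6(T_B),\qquad \mathcal B_1=C^{2,\alpha}(\R^n,\R^n),\qquad \mathcal B_2=C^{\alpha}(\R^n,\R^n),
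\]
with norms taken uniformly over the whole domain. No periodicity is imposed, so these spaces do not depend on a lattice.

\begin{prop}
\label{ift}
Let $v$ be a smooth function of $x\in\bar B$ with $Dv(0)=0$ and $D^2v(0)=2I$. There is $\delta>0$ such that, for every $u$ close enough to $v$ in $\mathcal B_0$, the equation $P(u,h)=0$ has exactly one solution with $\|h\|_{\mathcal B_1}<\delta$. This solution tends to $0$ in $\mathcal B_1$ as $u\to v$, and the linearization $D_hP(u,h):\mathcal B_1\to\mathcal B_2$ at it is elliptic and invertible. If $u$ is smooth and periodic in $y$ under a lattice $\Lambda$, then so is $h$.
\end{prop}
\pf By (\ref{P}), $P(u,h)$ is a polynomial in $Dh$, $D^2h$, the real and imaginary parts of $(I-iDh)^{-1}$, and the functions $f\circ\iota_h$, where $f$ runs over the derivatives of $u$ of order at most 3. The space $C^\alpha(\R^n)$ is a Banach algebra. By Taylor's formula, $(f,h)\mapsto f\circ\iota_h$ is a $C^1$ map from $C^3(T_B)\times\mathcal B_1$ to $C^\alpha(\R^n)$ for small $h$. Hence $P:\mathcal B_0\times\mathcal B_1\to\mathcal B_2$ is defined and $C^1$ near $(v,0)$.

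To first order in $h$,
\[
\Theta_h=-{\rm tr}\,Dh+\cdots=d^*h+\cdots,\qquad
\iota_h^*\eta_v=\frac12\sum_j v_{x_j}(h)\,dy_j=h+\cdots .
\]
Therefore $P(v,0)=0$ and, since $d^2=0$,
\[
D_hP(v,0)=(1+d^*d)(1+dd^*)=1+\Delta .
\]
This is an isomorphism from $\mathcal B_1$ to $\mathcal B_2$. Indeed, it acts on each component as $1-\sum\partial_{y_j}^2$, so the Fourier transform shows that it is injective. For $f\in\mathcal B_2$, the function $\int_0^\infty e^{-s}e^{-s\Delta}f\,ds$ is a bounded solution of $(1+\Delta)h=f$, and it lies in $\mathcal B_1$ by the interior Schauder estimate on unit balls.

The implicit function theorem now gives existence, uniqueness, continuity in $u$, and invertibility of the linearization. The leading coefficients of the system are uniformly close to those of $\Delta$. So it is elliptic, and by Schauder theory $h$ is smooth when $u$ is. If $u$ is $\Lambda$-periodic and $a\in\Lambda$, then $h(\cdot+a)$ is a solution with the same norm as $h$, and so equals $h$.
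\epf

\section{Minimal Lagrangian torus in a collapsing tube}
Let $U\subset\R^n$ be a bounded convex open set. Let $\omega^0$ be a K\"ahler form on $T_U$ whose coefficient matrix $g^0$ depends only on $x$ and satisfies
\begin{equation}
\label{proper}
\det g^0(x)\to+\infty\quad\text{as } x\to\partial U .
\end{equation}
For small $t\in\mathbb C^*$, put $\tau=-\log|t|$ and $\Lambda_t=(2\pi/\tau)\Z^n$. Let $U_t\subset U$ be open sets such that each compact subset of $U$ lies in $U_t$ for all small $t$. In this section $\omega_t$ is a K\"ahler form on $T_{U_t}/i\Lambda_t$ with
\begin{equation}
\label{hyp}
\Ric(\omega_t)=-\omega_t,\qquad C^{-1}\omega^0\le\omega_t\le C\omega^0,
\end{equation}
where $C$ is independent of $t$. We assume that $\omega_t$ is smooth in $t$ when written in the coordinates $x$ and $\theta=\tau y\in(\R/2\pi\Z)^n$.

Lift $\omega_t$ to $T_{U_t}$, and let $u_t$ be the logarithm of the determinant of its coefficient matrix in the coordinates $\zeta$. The Einstein condition says that $\omega_t=i\partial\bar\partial u_t$. Thus $u_t$ is a $\Lambda_t$-periodic solution of (\ref{ke}) with $c=1$.

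We use the complex Evans-Krylov estimate in the following form (\cite{W}, theorem 1.1). Let $u$ be a $C^2$ plurisubharmonic solution of $\det(u_{j\bar k})=f$ on a ball. Then bounds on $|u|$, $\sum u_{j\bar j}$, $1/f$ and $\|f^{1/n}\|_{C^\alpha}$ give a $C^{2,\beta}$ bound for $u$ on the ball of half the radius, for any $0<\beta<\alpha$.

\begin{lm}
\label{limit}
There is a smooth function $v(x)$ on $U$, with $D^2v>0$ and $v\to+\infty$ at $\partial U$, such that as $t\to0$, $u_t\to v$ with all derivatives, uniformly on $T_K$ for every compact $K\subset U$.
\end{lm}
\pf On each $T_K$, (\ref{hyp}) bounds $|u_t|$ and bounds the complex Hessian of $u_t$ between two positive constants. In particular the Euclidean Laplacian of $u_t$ is bounded. Work on balls of a fixed radius in $T_U$. The interior gradient estimate for Poisson's equation bounds $Du_t$, so the Evans-Krylov estimate applies with $f=e^{u_t}$. Differentiating the equation and using Schauder estimates then bounds all derivatives of $u_t$ on each $T_K$, independently of small $t$.

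So every sequence $t\to0$ has a subsequence along which $u_t$ converges smoothly on compact sets to some $v$. The lattices $\Lambda_t$ become dense, so $v$ is independent of $y$. Since $u_t-v$ is periodic, the convergence is uniform on $T_K$. By (\ref{ke}), (\ref{proper}) and (\ref{hyp}),
\[
D^2v>0,\qquad \det D^2v=4^ne^v,\qquad v\to+\infty\ \text{ at }\partial U .
\]

It remains to see that any two such functions $v,v'$ agree. We may assume $0\in U$. For $\lambda>1$, the function $v_\lambda(x)=v'(x/\lambda)-2n\log\lambda$ solves the same equation on $\lambda U\supset\bar U$. Hence $v-v_\lambda$ attains its minimum inside $U$. At that point $D^2v\ge D^2v_\lambda$, and the equation gives $v\ge v_\lambda$. So $v\ge v_\lambda$ on all of $U$. Letting $\lambda\to1$ gives $v\ge v'$, and by symmetry $v=v'$.
\epf

\begin{theorem}
\label{tube}
Let $x_0\in U$ be the minimum point of $v$. For small $t\neq0$ there are smooth $\Lambda_t$-periodic maps $h_t:\R^n\to U_t$ whose graphs are embedded minimal Lagrangian tori in $(T_{U_t}/i\Lambda_t,\omega_t)$. The tori depend smoothly on $t$, and $h_t\to x_0$ in $C^{2,\alpha}$ as $t\to0$.
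\end{theorem}
\pf Change coordinates to $A(\zeta-x_0)$, with a fixed real matrix $A$ chosen so that $x_0$ becomes $0$ and $D^2v(0)=2I$. This only changes the constant $c$ in (\ref{ke}) and replaces $\Lambda_t$ by $A\Lambda_t$. Take a ball $B$ about $0$ with $\bar B\subset U$. By lemma \ref{limit}, $u_t\to v$ in $\mathcal B_0$. Proposition \ref{ift} gives smooth periodic solutions $h_t\to0$ of $P(u_t,h_t)=0$. By proposition \ref{equiv}, their graphs are minimal Lagrangian tori.

For smoothness in $t$, fix a small $t_0\neq0$ and use the variable $\theta$. Then $P(u_t,h)=0$ is a system on a fixed torus that depends smoothly on $t$. Its linearization at $h_{t_0}$ is invertible on $\R^n$ and commutes with lattice translations, so it is invertible on periodic functions. By ellipticity it is an isomorphism $C^{k+2,\alpha}\to C^{k,\alpha}$ on the torus for every $k$. So $h_{t_0}$ extends to a family of solutions that is smooth in $t$ with values in $C^{k+2,\alpha}$. For $t$ near $t_0$ these solutions have $\mathcal B_1$-norm less than $\delta$, and therefore coincide with $h_t$.
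\epf

\section{Minimal Lagrangian vanishing torus}
We recall the local model from section 2 of \cite{R1}. Near a maximal degeneracy point $O$, the space $\mathcal X$ is an affine toric variety with fixed point $O$. Its monomials are the lattice points of a strongly convex $(n+1)$-dimensional cone, and $t$ is a primitive monomial in the interior of this cone. Complete $t$ to coordinates $(t,z_1,\dots,z_n)$ on the open torus, so that the fibres of the model over $t\neq0$ are copies of $(\mathbb C^*)^n$. The edges of the cone give monomials
\[
s_m=t^{w_m}z^m,\qquad m\in\Sigma(1)\subset\Z^n\setminus\{0\},
\]
where $\Sigma$ is the fan obtained by projecting the cone along $t$. For large $\mu$, the sets $\mathcal U_\mu=\{|s_m|<e^{-\mu}\text{ for all }m\}$ form a basis of neighbourhoods of $O$. Put
\[
q_m(x)=w_m+\langle m,x\rangle,\qquad U=\{x\in\R^n: q_m(x)>0\text{ for all }m\}.
\]
The set $U$ is the slice of the open dual cone on which $t$ takes the value 1. It is a nonempty bounded convex polytope, because $t$ is interior to the cone.

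The one estimate that we take from \cite{R1} is the following. It says that near $O$ the K\"ahler-Einstein metric is comparable to a sum of Poincar\'e cusp metrics.

\begin{prop}[\cite{R1}]
\label{qi}
There are constants $\mu$ and $C$ such that, for all small $t\neq0$, on $X_t\cap\mathcal U_\mu$,
\[
C^{-1}\omega^0\le\omega^{\rm KE}_t\le C\omega^0,\qquad
\omega^0=\sum_{m\in\Sigma(1)}\frac{i\,ds_m\wedge d\bar s_m}{|s_m|^2(\log|s_m|)^2}.
\]
\end{prop}
\pf This is a restatement of results in \cite{R1}, which we number as in its arXiv version. Theorem 5.2 there says that $\omega_t^{\rm KE}$ is quasi-isometric, uniformly in $t$, to an explicit approximate metric. Near $O$, that metric is described by functions $a_m=-\log|s_m|^2+O(1)$ with $a_m\le C\tau$ (proposition 4.1). The part of $X_t$ in a fixed neighbourhood of $O$ is covered by regions indexed by the maximal cones of $\Sigma$. On the region whose cone has edge set $S$, one has $a_m\ge C^{-1}\tau$ for $m\notin S$ (proposition 4.2), and the approximate metric is uniformly equivalent to
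\[
\sum_{m\in S}a_m^{-2}\,i\,d\log s_m\wedge d\log\bar s_m
\]
(proposition 4.3, in the form recorded in the proof of proposition 4.5). On $X_t$, each $d\log s_m$ is a constant linear combination of those with $m\in S$. So including the terms with $m\notin S$ changes this sum only by a bounded factor. Finally, $a_m$ is comparable to $-\log|s_m|$ on $\mathcal U_\mu$ when $\mu$ is large.
\epf

\begin{theorem}
\label{main}
For each maximal degeneracy point $O\in X_0$ and all small $t\neq0$, there is an embedded minimal Lagrangian torus $L_t\subset(X_t,\omega_t^{\rm KE})$. These tori depend smoothly on $t$ and converge to $O$ as $t\to0$.
\end{theorem}
\pf Put $z_j=e^{-\tau\zeta_j}$. Then $|s_m|=e^{-\tau q_m(x)}$, so
\[
X_t\cap\mathcal U_\mu=T_{U_t}/i\Lambda_t,\qquad U_t=\{x:q_m(x)>\mu/\tau\text{ for all }m\}.
\]
In these coordinates $\omega^0$ is independent of $t$ and $y$, with coefficient matrix
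\[
g^0_{j\bar k}(x)=\sum_{m\in\Sigma(1)}\frac{m_jm_k}{q_m(x)^2}.
\]
The vectors $m$ span $\R^n$ and the $q_m$ are bounded on $U$, so the least eigenvalue of $g^0$ has a positive lower bound. The largest eigenvalue tends to infinity at $\partial U$. This proves (\ref{proper}), and proposition \ref{qi} gives (\ref{hyp}). The forms $\omega_t^{\rm KE}$ are smooth in $t\neq0$. This is the usual consequence of their uniqueness and the implicit function theorem, since the linearized Monge-Amp\`ere operator on the compact manifold $X_t$ is the invertible operator $1+\bar\partial^*\bar\partial$.

Theorem \ref{tube} therefore gives a smooth family of embedded minimal Lagrangian tori $L_t\subset X_t$. On $L_t$ we have, uniformly as $t\to0$,
\[
|s_m|=|t|^{\,q_m(x_0)+o(1)}\qquad\text{for all } m\in\Sigma(1).
\]
Since every $q_m(x_0)$ is positive, $L_t$ converges to $O$.
\epf

\noindent{\bf Remark:} Being a graph, $L_t$ is isotopic to the torus $\{x=x_0\}$, so it represents the vanishing cycle of $O$. Its limiting position $x_0$ depends only on the polytope $U$, by the uniqueness of $v$.

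\end{document}
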